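\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{A Two-Point Maximum Principle and Regularity for\\ Steady Prandtl Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Iyer showed that, for compatible data and zero pressure gradient, Oleinik's solutions of the steady Prandtl equations satisfy exponentially weighted estimates of high order, up to the wall and the inflow boundary. We give a short proof, valid on $x$-intervals of any length. Each new tangential derivative comes from one application of the maximum principle to the difference of two $x$-slices in von Mises variables. There are no energy estimates and no regularized problems, and Schauder theory is used only away from the wall.
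\end{abstract}

\section{Introduction}

\subsection{Steady Prandtl Equation}

We study the steady boundary layer in two dimensions with no pressure gradient,
\begin{equation}\label{Pr}
\bar u\bar u_x+\bar v\bar u_y-\bar u_{yy}=0,\qquad \bar u_x+\bar v_y=0\qquad\text{on }(0,L)\times\mathbb R_+ .
\end{equation}
Here $x$ plays the role of time. The fluid is at rest on the wall, matches an outer flow of speed one, and enters with a given profile:
\begin{equation}\label{BC}
\bar u|_{y=0}=\bar v|_{y=0}=0,\qquad \bar u|_{y\uparrow\infty}=1,\qquad \bar u|_{x=0}=\bar U_0 .
\end{equation}
The profile $\bar U_0\in C^\infty([0,\infty))$ is assumed to satisfy
\begin{equation}\label{data}
\bar U_0>0\text{ for }y>0,\qquad \bar U_0'(0)>0,\qquad \bar U_0(0)=\bar U_0''(0)=\bar U_0'''(0)=0,\qquad \bar U_0(\infty)=1 .
\end{equation}
Existence goes back to Oleinik; see \cite[Theorem 2.1.1]{OS}, or its restatement in \cite[Theorem 1.1]{WZ}.

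\begin{theorem}[Oleinik]\label{thm.Ol}
Assume \eqref{data}, and let $\bar U_0,\bar U_0',\bar U_0''$ be bounded and H\"older continuous. For every $L>0$, the problem \eqref{Pr}--\eqref{BC} has a solution with the following properties for $0\le x\le L$.
\begin{enumerate}
\item[(a)] $\bar u,\bar u_y,\bar u_{yy}$ are continuous and bounded.
\item[(b)] $\bar v,\bar v_y,\bar u_x$ are continuous, and bounded on bounded sets.
\item[(c)] $\bar u>0$ for $y>0$, and $\bar u_y\ge m_0$ for $y\le y_0$, for some $m_0,y_0>0$.
\end{enumerate}
\end{theorem}

The diffusion in \eqref{Pr} degenerates at the wall, so further regularity does not follow from the classical theory. The purpose of this paper is to give a short proof of the following result, which is the main theorem of Guo and Iyer \cite[Theorem 1.2]{GI}.

\begin{theorem}\label{thm.main}
Fix an integer $M_0\ge1$ and any $N,L>0$. Let $\bar U_0$ be as in Theorem \ref{thm.Ol}, satisfy the compatibility conditions of Definition \ref{def.comp} up to order $M_0$, and obey
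\begin{equation}\label{decay}
\|e^{Ny}\p_y^j\bar U_0\|_{L^\infty}\le C_0\qquad\text{for }j=1,\dots,M_0 .
\end{equation}
Then, for $2\alpha+\beta\le M_0$ and $\gamma\le\frac{M_0}2-1$, Oleinik's solution satisfies on $(0,L)\times\mathbb R_+$
\begin{equation}\label{main}
\|e^{Ny}\p_x^\alpha\p_y^\beta(\bar u-1)\|_{L^\infty}+\|\p_x^\gamma\bar v\|_{L^\infty}\le C(\bar U_0,M_0,N,L).
\end{equation}
\end{theorem}

In \cite{GI}, $L$ is small and $N$ is large; neither restriction is needed here. We subtract $1$ from $\bar u$ so that the case $\alpha=\beta=0$ is meaningful. The bound in \cite{GI} is written $\lesssim C_0$, and the proof there yields a constant depending on the profile $\bar U_0$, as ours does. Remark \ref{rem.const} describes this dependence and shows that it cannot be removed.

\subsection{Earlier work}

Estimates such as \eqref{main} are needed to build and justify boundary layer expansions for steady Navier--Stokes flows \cite{GI,GIv}. The proof in \cite{GI} studies a fourth order equation for $\bar v/\bar u$, using a regularization, a Galerkin scheme and several families of energy estimates. That paper also treats the linearized equations and the higher terms of the expansion, which we do not consider.

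The closest argument to ours is that of Wang and Zhang \cite{WZ}. They prove smoothness on $[\eps,L]\times[0,Y]$ for $\eps>0$, with a favorable pressure gradient and without higher compatibility conditions. Their theorem does not reach $x=0$ or give decay in $y$, so neither it nor Theorem \ref{thm.main} contains the other. From their work we take the target estimate $|\p_x^kw|\lesssim\psi$ in von Mises variables, and the barrier argument for $k=1$. To pass from $k$ to $k+1$, they propagate five bounds through three lemmas: a difference quotient estimate with a logarithmic loss, a second barrier argument that removes the loss, and a rescaled Schauder estimate. We propagate one bound, by one application of the maximum principle.

In von Mises variables, \eqref{Pr} is a porous medium equation with a Dirichlet condition. On bounded domains, boundary regularity for that equation after a waiting time was proved by Jin, Ros-Oton and Xiong \cite{JRX}, through De Giorgi and degenerate Schauder estimates.

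Doubling a variable to obtain a Lipschitz bound is an idea of Kruzhkov \cite{K}; we apply it to the time-like variable. Far from the wall we use Bernstein's classical method.

\subsection{Notations}

Throughout, $m:=\lceil M_0/2\rceil$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\bar U_0,M_0,N,L$. A function is called smooth on a set if it is smooth up to those boundary points that belong to the set.

\subsection{Main Ideas}

Let $\psi$ be the stream function and write $\bar u^2=\psi\,g(x,\psi)$. Near the wall, $f=\p_x^kg$ solves an equation of the form
\[
\psi^{-1/2}(\psi f)_{\psi\psi}=a f_x+Q ,
\]
where $a\asymp1$ and $Q$ depends on $g,\dots,\p_x^kg$. Suppose these are bounded. To bound $f_x$, subtract the equation at $x'$ from the equation at $x$. This produces the commutator
\[
\big(a(x,\psi)-a(x',\psi)\big)\,f_x(x',\psi),
\]
which contains the very derivative we want to estimate. If the increment $x-x'$ is held fixed, a separate bound for this term is required.

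We instead let both points vary, and maximize
\[
\psi\Big(e^{-\lambda x}\big(f(x,\psi)-f(x',\psi)\big)-K(x-x')\Big)
\]
over $(x,x',\psi)$. At a positive maximum, stationarity in $x'$ gives the \emph{exact value} $f_x(x',\psi)=Ke^{\lambda x}$. The commutator is then absorbed by taking $\lambda$ large. The prefactor $\psi$ keeps the maximum away from the wall, so nothing needs to be known about $f_x$ there.

Once the $x$-derivatives are bounded, the normal derivatives follow by integrating an ordinary differential equation. The rest of the domain is uniformly parabolic.

\section{Regularity for the Prandtl equations}

We work under the hypotheses of Theorem \ref{thm.main}. Apart from Theorem \ref{thm.Ol} and the weak maximum principle, we quote only the local Schauder theorem for nondegenerate equations \cite[Chapter IV, \S\S5, 10]{LSU}, in the following form.
\begin{quote}
(S) Let $I$ be an open interval. Let $f\in C([0,L]\times I)$ be a classical solution of $f_x=af_{\psi\psi}$ for $x>0$, with $a>0$ and $f(0,\cdot)$ smooth. If $a$ lies in the parabolic H\"older class $C^{\ell/2,\,\ell}_{\rm loc}([0,L]\times I)$ for a non-integer $\ell>0$, then $f\in C^{\ell/2+1,\,\ell+2}_{\rm loc}([0,L]\times I)$.
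\end{quote}

\subsection{The von Mises Formulation}

Set $\psi=\int_0^y\bar u\ud y'$, so that $\psi_y=\bar u$ and $\psi_x=-\bar v$. The map $(x,y)\mapsto(x,\psi)$ is a homeomorphism of $[0,L]\times[0,\infty)$, and a $C^1$ diffeomorphism for $y>0$. Put $u(x,\psi)=\bar u(x,y)$ and $w=u^2$. The chain rule gives
\begin{equation}\label{chain}
w_\psi=2\bar u_y,\qquad uw_{\psi\psi}=2\bar u_{yy},\qquad w_x=2(\bar u\bar u_x+\bar v\bar u_y).
\end{equation}
Hence \eqref{Pr} becomes
\begin{equation}\label{VM}
\cL w=0,\qquad \cL:=\p_x-u\,\p_\psi^2 .
\end{equation}
By Theorem \ref{thm.Ol}(a), $w_\psi$ and $w_x=2\bar u_{yy}$ are bounded, so $u$ is locally Lipschitz for $\psi>0$. Repeated use of (S) shows that
\begin{equation}\label{smooth}
w\text{ is smooth on }[0,L]\times(0,\infty).
\end{equation}

Near the wall we use
\[
S:=[0,L]\times(0,1],\qquad g:=w/\psi,\qquad g_k:=\p_x^kg .
\]
The variable $y$ is bounded on $S$. There Theorem \ref{thm.Ol} gives $\bar u\asymp y$, $\psi\asymp y^2$ and $|\bar u\bar u_x|+|\bar v\bar u_y|\lesssim y$. Therefore
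\begin{equation}\label{basic}
g\asymp1,\qquad |w_x|\lesssim\sqrt\psi\qquad\text{on }S .
\end{equation}
Finally, \eqref{VM} says that $w_{\psi\psi}=2u_x$, that is,
\begin{equation}\label{g}
\psi^{-1/2}(\psi g)_{\psi\psi}=2(\sqrt g)_x .
\end{equation}

\subsection{Compatibility Conditions}

The equations determine formal values $U_k(y)$ and $V_k(y)$ of $\p_x^k\bar u$ and $\p_x^k\bar v$ at $x=0$, starting from $U_0=\bar U_0$. Applying $\p_x^k$ to \eqref{Pr} gives $U_{k+1}=-V_k'$ and
\begin{equation}\label{rec}
-U_0^2\Big(\frac{V_k}{U_0}\Big)'=R_k:=U_k''-\sum_{j=1}^k\binom kj\big(U_jU_{k+1-j}+V_{k-j}U_j'\big).
\end{equation}
The no-slip condition requires $V_k(0)=V_k'(0)=0$.

Suppose that $U_0,\dots,U_k=O(y)$ and $V_0,\dots,V_{k-1}=O(y^2)$ are smooth on $[0,\infty)$, and that
\begin{equation}\label{cont}
U_k''(0)=U_k'''(0)=0 .
\end{equation}
Then $R_k=O(y^2)$. Hence $V_k=-U_0\int_0^yR_kU_0^{-2}\ud y'=O(y^2)$ and $U_{k+1}=O(y)$ are smooth on $[0,\infty)$ as well. For $k=0$, \eqref{cont} is part of \eqref{data}. For larger $k$ it is supplied by the following conditions, which are those of \cite{GI} with zero forcing.

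\begin{definition}\label{def.comp}
For $k\ge0$, the compatibility conditions of orders $2k+1$ and $2k+2$ are, respectively, $\p_y^3V_k(0)=0$ and $\p_y^4V_k(0)=0$.
\end{definition}

We use these only for $k\le m-2$, that is, up to order $2m-2<M_0$. (Counting one order for each $k$ would only strengthen the hypothesis.) They provide smooth functions $U_0,\dots,U_m=O(y)$ and $V_0,\dots,V_{m-1}=O(y^2)$.

\begin{lemma}\label{lem.init}
For $0\le k\le m$, the function $g_k(0,\cdot)$ is bounded on $(0,1]$.
\end{lemma}

\begin{proof}
Let $u^*=\sum_{k\le m}U_kx^k/k!$ and $v^*=\sum_{k<m}V_kx^k/k!$. Then $u^*_x+v^*_y=0$. By \eqref{rec}, the smooth residual $r=u^*u^*_x+v^*u^*_y-u^*_{yy}$ is divisible by $x^m$.

Fix $y_1$ with $\psi(0,y_1)>1$. For small $x$ and $0\le y\le y_1$, the quotient $u^*/y$ is smooth and positive. Regard $w^*=(u^*)^2$ as a function of $x$ and of its own stream function $\psi=\int_0^yu^*\ud y'$. As in \eqref{chain},
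\[
w^*_x-\sqrt{w^*}\,w^*_{\psi\psi}=2r,\qquad w^*(0,\cdot)=w(0,\cdot).
\]
For $k\le m$, this equation and \eqref{VM} express the $k$-th $x$-derivative at $x=0$ by the same formula in the initial value. Thus $\p_x^kw=\p_x^kw^*$ at $x=0$, for $0<\psi\le1$.

In the variables $(x,y)$, differentiation of $w^*$ at fixed $\psi$ is the operator $D=\p_x+(v^*/u^*)\p_y$. Since $v^*/u^*\in y\,C^\infty$, this operator maps $y^2C^\infty$ to itself. Hence $D^k(u^*)^2=O(y^2)=O(\psi)$.
\end{proof}

\subsection{Tangential Estimates}

\begin{proposition}\label{prop.x}
The functions $g_0,\dots,g_m$ are bounded on $S$.
\end{proposition}

\begin{proof}
The bound on $g_0$ is in \eqref{basic}.

\medskip\noindent\emph{The first derivative} (compare \cite[Lemma 2.1]{WZ}). By \eqref{basic}, $w_x$ extends continuously by zero to $\psi=0$, and $\cL w_x=w_x^2/(2w)$ is bounded on $S$. The function $b=2\psi-\psi^{3/2}$ satisfies
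\[
\psi\le b\le2\psi,\qquad \cL b=\tfrac34\sqrt g\ge c .
\]
For large $K$ we therefore have $\cL(Kb\pm w_x)>0$. We also have $Kb\pm w_x\ge0$ on $\psi=0$, on $\psi=1$, and, by Lemma \ref{lem.init}, on $x=0$. The maximum principle gives $|w_x|\le2K\psi$, so $g_1$ is bounded.

\medskip\noindent\emph{The inductive step.} Let $1\le k<m$, and suppose that $g_0,\dots,g_k$ are bounded. Let $f=\pm g_k$ and $a=g^{-1/2}\asymp1$. Applying $\pm\p_x^k$ to \eqref{g} gives
\begin{equation}\label{f}
\psi^{-1/2}(\psi f)_{\psi\psi}=af_x+Q ,
\end{equation}
where $Q$ is a smooth function of $(g_0,\dots,g_k)\in(0,\infty)\times\mathbb R^k$. For $x'\le x$, write
\[
\tau=x-x',\qquad \delta F=F(x,\psi)-F(x',\psi).
\]
The functions $g_0,\dots,g_{k-1}$ are Lipschitz in $x$, uniformly in $\psi$. Hence
\begin{equation}\label{lip}
a\ge c,\qquad |\delta a|\le C\tau,\qquad |\delta Q|\le C(|\delta f|+\tau).
\end{equation}
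With these constants, fix $\lambda>3C/c$. By Lemma \ref{lem.init} and \eqref{smooth}, we can fix $K\ge1$ such that $|f_x|<K$ on the sides $x=0$ and $\psi=1$ of $S$. Define
\[
\Phi(x,x',\psi)=\psi\big(e^{-\lambda x}\delta f-K\tau\big),\qquad 0\le x'\le x\le L,\quad 0\le\psi\le1 .
\]
Since $f$ is bounded, $\Phi$ is continuous on this compact set, with $\Phi=0$ at $\psi=0$. We claim that $\Phi\le0$.

Suppose instead that $\Phi$ has a positive maximum at $(x,x',\psi)$. Then $x'<x$ and $\psi>0$. Also $\psi<1$, because $|\delta f|\le K\tau$ at $\psi=1$. Put $\kappa=Ke^{\lambda x}\ge1$. Positivity of $\Phi$ means that
\begin{equation}\label{pos}
\delta f>\kappa\tau\ge\tau>0 .
\end{equation}
The derivative $\p_{x'}\Phi=\psi e^{-\lambda x}\big(\kappa-f_x(x',\psi)\big)$ is positive when $x'=0$, so the maximum has $x'>0$. The conditions $\p_{x'}\Phi=0$, $\p_x\Phi\ge0$ and $\p_\psi^2\Phi\le0$ now read
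\[
f_x(x',\psi)=\kappa,\qquad f_x(x,\psi)\ge\kappa+\lambda\,\delta f,\qquad \delta\big[(\psi f)_{\psi\psi}\big]\le0 .
\]
Apply $\delta$ to \eqref{f}, and use these three relations together with \eqref{lip} and \eqref{pos}:
\[
0\ \ge\ \delta(af_x)+\delta Q\ \ge\ \lambda\,a(x,\psi)\,\delta f+\kappa\,\delta a-|\delta Q|\ \ge\ (c\lambda-3C)\,\delta f\ >\ 0 .
\]
This contradiction proves the claim. Using both signs of $f$, we obtain $|\delta g_k|\le Ke^{\lambda L}\tau$, and so $|g_{k+1}|\le Ke^{\lambda L}$.
\end{proof}

\subsection{Normal Derivatives near the Wall}

\begin{lemma}\label{lem.s}
Regard $g$ as a function of $x$ and $s=\sqrt\psi\in(0,1]$. Then $\p_x^\alpha\p_s^\beta g$ is bounded whenever $2\alpha+\beta\le2m$.
\end{lemma}

\begin{proof}
Let $p=\sqrt g$. Equation \eqref{g} becomes $(s^3g_s)_s=8s^4p_x$. Since $p_x$ is bounded, $s^3g_s$ has a limit as $s\downarrow0$. This limit is zero, as otherwise $g$ would be unbounded. Integrating, and then using the equation again, we find
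\begin{equation}\label{ode}
g_s=8s^2\int_0^1t^4p_x(x,ts)\ud t,\qquad g_{ss}=8s\,p_x-24s\int_0^1t^4p_x(x,ts)\ud t .
\end{equation}
We induct on $\beta$. The case $\beta=0$ is Proposition \ref{prop.x}. Since $g\asymp1$, the bounds already obtained for $g$ at any stage hold also for $p$.

If $\beta=1$, then $\alpha+1\le m$, and we apply $\p_x^\alpha$ to the first formula in \eqref{ode}. If $\beta\ge2$, we apply $\p_x^\alpha\p_s^{\beta-2}$ to the second. The right side then involves only $\p_x^{\alpha+1}\p_s^{j}p$ with $j\le\beta-2$. These are bounded by the inductive hypothesis, because $2(\alpha+1)+j\le2m$.
\end{proof}

\subsection{Weighted Estimates away from the Wall}

\begin{lemma}\label{lem.far}
For $\psi\ge1$ and $2\alpha+\beta\le M_0$, we have $u\asymp1$ and $|\p_x^\alpha\p_\psi^\beta(w-1)|\lesssim e^{-N\psi}$.
\end{lemma}

\begin{proof}
Write $h_j=\p_\psi^j(w-1)$ and $\rho=e^{-N\psi}$. At $x=0$, \eqref{decay} gives $|\bar U_0-1|\lesssim e^{-Ny}$, hence $|\psi-y|\lesssim1$. Since $\p_\psi=\bar U_0^{-1}\p_y$ there, it follows that $|h_j(0,\psi)|\lesssim\rho$ for $j\le M_0$ and $\psi\ge1$. We prove $|h_j|\lesssim\rho$ by induction on $j\le M_0$.

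For $j=0$, take $\lambda=N^2\sup u$, so that $\cL e^{\lambda x\pm N\psi}\ge0$. Since $h_0$ is bounded, the maximum principle gives $|h_0|\le e^{\lambda x}(Ce^{-N\psi}+\eps e^{N\psi})$ for every $\eps>0$, with $C$ independent of $\eps$. Thus $|h_0|\lesssim\rho$, and in particular $u\asymp1$. By \eqref{chain} and Theorem \ref{thm.Ol}(a), $h_1$ and $h_2$ are then bounded.

Now let $j\ge1$, and assume $|h_i|\lesssim\rho$ for $i<j$. By the chain rule, $\p_\psi^iu$ is bounded for $i\le\max(2,j-1)$, and $|\p_\psi^ju|\lesssim|h_j|+\rho$. Differentiating \eqref{VM} gives
\[
\cL h_l=\sum_{i=1}^l\binom li\,\p_\psi^iu\;h_{l+2-i}.
\]
For $l=j$, the term $i=j$ carries the bounded factor $h_2$. We conclude that
\[
|\cL h_j|\lesssim|h_{j+1}|+|h_j|+\rho,\qquad |\cL h_{j-1}|\lesssim|h_j|+\rho .
\]
Given $\psi_0\ge2$, let $\zeta(\psi)$ be a translate of a fixed cutoff, with $0\le\zeta\le1$, $\zeta(\psi_0)=1$, and support in $|\psi-\psi_0|<1$. By Young's inequality,
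\begin{align*}
\cL(\zeta^2h_j^2)&=2\zeta^2h_j\cL h_j-2u\zeta^2h_{j+1}^2-8u\zeta\zeta'h_jh_{j+1}-u(\zeta^2)''h_j^2\le C(h_j^2+\rho^2),\\
\cL(h_{j-1}^2)&=2h_{j-1}\cL h_{j-1}-2uh_j^2\le-ch_j^2+C\rho^2 .
\end{align*}
For a large fixed $K$, the function $G=\zeta^2h_j^2+Kh_{j-1}^2$ therefore satisfies $\cL G\lesssim e^{-2N\psi_0}$ on $[0,L]\times[\psi_0-1,\psi_0+1]$. Moreover $G\lesssim e^{-2N\psi_0}$ on the parabolic boundary of this rectangle. The maximum principle gives $|h_j(x,\psi_0)|\lesssim e^{-N\psi_0}$. The range $1\le\psi\le2$ is covered by \eqref{smooth}, so the induction is complete.

The mixed derivatives follow by induction on $\alpha$ from $w_x=\sqrt w\,w_{\psi\psi}$, which replaces one $x$-derivative by two $\psi$-derivatives.
\end{proof}

It remains to return to the physical variables.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Extend $s=\sqrt\psi$ from $(0,1]$ to a smooth function $s(\psi)$ on $(0,\infty)$, with $s'>0$ and with $s=\psi$ for $\psi\ge2$. Let $X_n$ be the algebra of functions of $(x,s)\in[0,L]\times(0,\infty)$ whose derivatives $\p_x^\alpha\p_s^\beta$ with $2\alpha+\beta\le n$ are continuous and bounded. Let $Y_n=e^{-Ns}X_n$.

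The Jacobian $J=\p y/\p s$ equals $2/\sqrt g$ for $s\le1$ and $1/u$ for $s\ge2$. Also $u=s\sqrt g$ for $s\le1$. Since $2m\ge M_0$, Lemmas \ref{lem.s} and \ref{lem.far} and \eqref{smooth} give
\[
u-1\in Y_{M_0},\qquad J-1\in Y_{M_0},\qquad J\asymp1,\qquad y-s=\int_0^s(J-1)\ud s'\in X_{M_0}.
\]
In the variables $(x,s)$, the physical derivatives are
\[
\p_y=J^{-1}\p_s,\qquad \p_x\big|_{y}=\p_x-y_xJ^{-1}\p_s .
\]
Here $J^{-1}\in X_{M_0}$, and $y_x\in X_{M_0-2}$ if $M_0\ge2$. Hence the first operator maps $Y_n$ to $Y_{n-1}$ for $1\le n\le M_0$, and the second maps $Y_n$ to $Y_{n-2}$ for $2\le n\le M_0$. As $|y-s|\lesssim1$, we obtain
\[
|\p_x^\alpha\p_y^\beta(\bar u-1)|\lesssim e^{-Ns}\lesssim e^{-Ny}\qquad\text{for }2\alpha+\beta\le M_0 .
\]
Finally, $\p_x^\gamma\bar v=-\int_0^y\p_x^{\gamma+1}\bar u\ud y'$ is bounded whenever $2(\gamma+1)\le M_0$.
\end{proof}

\begin{remark}\label{rem.const}
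The profile enters the constant in \eqref{main} only through $C_0$, the upper and lower bounds in Theorem \ref{thm.Ol}, and finitely many of its derivatives on a bounded interval.

A bound in terms of $C_0$ alone is false, already at $x=0$ and for $M_0=2$. Take an admissible profile equal to $y$ near the wall, and add $\eps^2\chi(y/\eps)$, where $0\ne\chi\in C_c^\infty((1,2))$ and $\eps$ is small. All compatibility conditions hold, and $C_0$ stays bounded as $\eps\downarrow0$. However, \eqref{rec} gives, for $1<z<2$,
\[
\bar u_x(0,\eps z)=U_1(\eps z)=\frac1\eps\,\frac{\mathrm d}{\mathrm dz}\Big(z\int_0^z\frac{\chi''(t)}{t^2}\ud t\Big)+O(1),
\]
and the coefficient of $1/\eps$ does not vanish identically.
\end{remark}

\end{document}
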